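\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\bf Proof:} }

\begin{document}

\title{Integrable Solutions and Sharp Moment Thresholds for the Stochastic Heat Equation with Fractional-Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Skorohod equation $u_t=\frac12\Delta u+u\dot W$ on $\bR_+\times\bR^d$. The noise has Hurst index $H\in(1/2,1]$ in time and an arbitrary nonnegative covariance in space. We characterize the covariances for which an integrable solution exists at every noise intensity. For the Riesz kernel of order $\alpha$ the condition is $d<4H+\alpha$, and it includes spatial white noise in dimension three. For every covariance and every $p>1$, we show that the $p$-th moment is finite before the time $[(p-1)\kappa]^{-1/(2H-1)}$ and infinite after it, where $\kappa$ is a variational constant. For nonnegative covariances this proves a conjecture of Chen, Deya, Ouyang and Tindel. For the critical Riesz kernel the moment is infinite at the critical time as well.
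\end{abstract}

\section{Introduction}

When the noise in a stochastic heat equation is white in time, a single integral condition on its spectral measure $\mu$ governs solvability. This is Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ (see \cite{dalang}). A noise which is fractional in time is smoother, so one may hope to allow rougher spatial covariances. This article determines how much can be gained for the problem
\begin{equation}\label{heat}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\quad t>0,\ x\in\bR^d,\qquad u_{0,x}=u_0(x).
\end{equation}
Here $u_0\in C_b(\bR^d)$, the product is taken in the Skorohod sense, and $\dot W$ is a Gaussian noise with covariance $H(2H-1)|t-s|^{2H-2}f(x-y)$. We assume that $1/2<H\le1$ and that $f\ge0$ is the Fourier transform of $\mu$. The value $H=1$ gives a noise which does not depend on time.

Extending the work \cite{HN} on spatially white noise, Balan and Tudor \cite{BT} treated the Riesz and Bessel kernels of order $\alpha$. They constructed a square-integrable solution for all times if $d<2+\alpha$, and for small times if $d=2+\alpha$. Their main theorem expresses its integer moments through an intersection local time, on time intervals which are not optimal. They also proved that $d<4H+\alpha$ is necessary, and asked for a necessary and sufficient condition.

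Several parts of this picture have been sharpened since. Dalang's condition is sufficient for general $f$ \cite{HHNT}, and it is necessary for a global $L^2$ solution when $f$ is a Riesz kernel \cite{BC}. Fractional product kernels are studied in \cite{chen,LHW}. For critical product kernels, Chen, Deya, Ouyang and Tindel \cite{CDOT} found a time $C(p-1)^{-1/(2H-1)}$ after which the $p$-th moment is infinite. They proved finiteness before this time when $p\ge2$, and conjectured it for $1<p<2$.

Much less is known outside $L^2$. Quastel, Ram\'{\i}rez and Vir\'ag \cite{QRV} constructed a global $L^1$ solution for time-independent white noise in the plane, as the density of a randomized shift in the sense of Shamov \cite{shamov}. They did not expect such a representation in dimension three, where the chaos series diverges in $L^2$ at all times \cite{hu}. Their method was adapted in \cite{LSWZ} to an equation whose noise acts at a single point.

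Our first result (Theorem \ref{exist}) concerns a general $f$. Suppose that $\inf u_0>0$. The equation driven by $\lambda\dot W$ has an integrable solution for every $\lambda>0$ if and only if
\begin{equation}\label{A}
\int_{\bR^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^{2H}}<\infty
\end{equation}
and
\begin{equation}\label{B}
\lim_{R\to\infty}\frac{(\log R)^{2H-1}}{R^{4H}}\,\mu(|\xi|\le R)=0 .
\end{equation}
The solution is then global and unique. Condition (\ref{A}) is the one required by the equation with additive noise. Condition (\ref{B}) does not follow from it. It comes from the exceptional times at which a Brownian path moves slowly.

Our second result (Theorem \ref{main}) identifies the time $T_p=[(p-1)\kappa]^{-1/(2H-1)}$ at which the $p$-th moment blows up, for every $f$ and every $p>1$. It also gives the moment formula of \cite{BT} up to that time. The constant $\kappa$ is comparable to $\limsup_{R\to\infty}R^{-2}\mu(|\xi|\le R)$. Hence a square-integrable solution exists for all times if and only if $\mu(|\xi|\le R)=o(R^2)$, which is weaker than Dalang's condition. It exists for small times if and only if $\mu(|\xi|\le R)=O(R^2)$. For the Riesz kernel, and for white noise ($\alpha=0$), the classification is complete:
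\begin{center}
\begin{tabular}{ll}
$d-\alpha<2$ & global solution with all moments (known);\\
$d-\alpha=2$ & global solution, which is in $L^p$ if and only if $t<T_p$;\\
$2<d-\alpha<4H$ & global solution, which is in no $L^p$ with $p>1$;\\
$d-\alpha\ge4H$ & no integrable solution.
\end{tabular}
\end{center}
In particular, the shift representation holds for white noise in $\bR^3$ when $H>3/4$, including $H=1$.

Three questions are not settled here. If the upper limit in (\ref{B}) is finite and positive, solvability can depend on $\lambda$, and we locate the transition only up to a constant factor. The time $t=T_p$ is treated only for the Riesz kernel and planar white noise. Finally, the conjecture of \cite{CDOT} also covers covariances which are not nonnegative, and our proof does not apply to them.

Section 2 describes the noise. Section 3 deals with existence, and Section 4 with moments. The critical time is examined in the Appendix.

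\section{Preliminaries}

Set $\theta=2H-1$ and $\gamma(r)=H\theta|r|^{\theta-1}$, so that $\int_I\int_I\gamma(r-s)drds=|I|^{2H}$ for every interval $I$. Let $f$ be a nonnegative tempered measure which is the Fourier transform of a nonnegative tempered measure $\mu$. Let $p_\sigma$ be the centered Gaussian density with covariance $\sigma\,{\rm Id}$, and let $P_\sigma$ be convolution with $p_\sigma$. Then
$$0\le P_\sigma f(x)\le J(\sigma):=\int e^{-\sigma|\xi|^2/2}\mu(d\xi),$$
and $J$ is nonincreasing. We write $D_R=\{|x|\le R\}$, $\sigma_j=4^{-j}$, $\ell(\sigma)=\log(1/\sigma)$, and
$$b=\limsup_{\sigma\downarrow0}\sigma^{2H}\ell(\sigma)^{\theta}J(\sigma),\qquad m=\limsup_{\sigma\downarrow0}\sigma J(\sigma).$$
Condition (\ref{A}) is equivalent to $\int_0^1v^\theta J(v)dv<\infty$. Moreover,
$$e^{-1/2}\mu(D_R)\le J(R^{-2})\le\mu(D_R)+\sum_{k\ge0}e^{-4^k/2}\mu(D_{2^{k+1}R}).$$
Hence (\ref{B}) is equivalent to $b=0$, and $m$ is comparable to $\limsup R^{-2}\mu(D_R)$.

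\begin{example}{\rm
The Riesz kernel has $\mu(d\xi)=|\xi|^{-\alpha}d\xi$, and the Bessel kernel has $\mu(d\xi)=(1+|\xi|^2)^{-\alpha/2}d\xi$. For $0\le\alpha<d$, both satisfy $J(\sigma)\sim c\sigma^{-(d-\alpha)/2}$. Thus (\ref{A}) means $d<4H+\alpha$, and it implies $b=0$. The number $m$ is zero, finite and positive, or infinite, according as $d-\alpha<2$, $d-\alpha=2$, or $d-\alpha>2$.}
\end{example}

\begin{example}{\rm
Let $d\ge5$, $s_n=\exp(-e^n)$ and $f=\sum_na_ns_n^{d/2-2H}p_{s_n}$. Then (\ref{A}) holds if and only if $\sum a_n<\infty$. For $a_n=n^{-2}$ we get $b=\infty$, and for $a_n=e^{-n\theta}$ we get $0<b<\infty$.}
\end{example}

\begin{example}{\rm
Let $d\ge3$ and $f=\int_0^{1/2}v^{d/2-2}\ell(v)^{-1}p_v\,dv$. Then $J(\sigma)\asymp1/(\sigma\ell(\sigma))$. Here $m=0$, although Dalang's condition fails.}
\end{example}

Let $\cD$ be the space of functions $h_r=P_\ep\nu_r$, $r\ge0$. Here $\ep>0$, and $(\nu_r)$ is a measurable family of signed measures with bounded total variation, vanishing for large $r$. Let $\cH\cP$ be the completion of $\cD$ for
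$$\la h,k\ra=\iint\gamma(r-s)\la h_r,k_s\ra_{\cP}\,drds,\qquad\la\varphi,\psi\ra_{\cP}=\int\hat\varphi\,\overline{\hat\psi}\,d\mu .$$
Its norm is denoted by $\|\cdot\|$. For $h\in\cD$, the function $Qh(s,y)=\int\gamma(s-r)(f*h_r)(y)dr$ is bounded and continuous, and $\la h,k\ra=\iint k\,Qh\,dyds$.

Fix $t>0$ and $n\ge2$. Divide $[0,t]$ into $n$ equal intervals $I_i$, and let $I_i'$ be $I_i$ with its initial part of length $t/n^2$ removed. Put $\Pi_nh=\sum_i1_{I_i'}\otimes|I_i|^{-1}\int_{I_i}h_sds$. On $L^2[0,t]$, the operators $\Pi_n$ and their adjoints converge strongly to the identity, and the operator with kernel $\gamma(r-s)$ is compact. So there are numbers $\epsilon_n\to0$ such that, for $h$ supported in $[0,t]$,
\begin{equation}\label{Pi}
\|h-\Pi_nh\|^2\le\epsilon_n\int_0^t\|h_s\|_{\cP}^2\,ds .
\end{equation}

The noise is an isonormal process $W$ on $\cH\cP$. We put $\cE(h)=\exp(W(h)-\|h\|^2/2)$, extended analytically to complex $h$. For real arguments,
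\begin{equation}\label{wick}
\|\cE(h)\|_p=e^{(p-1)\|h\|^2/2},\qquad E\prod_i\cE(h^i)=\exp\sum_{i<j}\la h^i,h^j\ra .
\end{equation}
The operator $P_\ep$ is a symmetric contraction of $\cH\cP$. Its second quantization $\mathsf T_\ep$ is a symmetric Markov operator with $\mathsf T_\ep\cE(h)=\cE(P_\ep h)$ (see \cite[Chapter 4]{janson}). It is a contraction of $L^p(\Omega)$ for $1\le p<\infty$, and it tends strongly to the identity as $\ep\to0$.

The letters $B,B',B^i$ denote independent Brownian motions, independent of $W$. They start at $0$ unless a subscript on $E$ says otherwise, and $E^B$ integrates over $B$ only. We use Khasminskii's lemma in the following form. If $V\ge0$ and $E_{s,y}\int_s^{t}V_r(B_r)dr\le k$ for all $(s,y)$, then $S=\int_0^tV_r(B_r)dr$ satisfies $ES^2\le2k^2$ and $Ee^{S/2k}\le2$.

\section{Existence of the solution}

The Malliavin derivative of $F=e^{iW(h)}$ is $ihF$. The duality relation which defines the Skorohod integral therefore makes sense for integrable fields, as in \cite{QRV}.

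\begin{definition}
A jointly measurable, $\sigma(W)$-measurable field $u$ such that $\sup_{t\le T,x}E|u_{t,x}|<\infty$ is an {\bf integrable solution} of (\ref{heat}) on $[0,T]$ if, for all $t\le T$, $x\in\bR^d$ and $F=e^{iW(h)}$ with $h\in\cD$,
$$E(u_{t,x}F)=E(F)P_tu_0(x)+i\int_0^t\!\!\int p_{t-s}(x-y)E(u_{s,y}F)Qh(s,y)\,dyds .$$
\end{definition}

This is a Volterra equation with a bounded potential. By the Feynman--Kac formula, it is equivalent to
\begin{equation}\label{S}
E[u_{t,x}\cE(ih)]=E[u_0(x+B_t)e^{iY(h)}],\qquad Y(h)=\int_0^tQh(t-s,x+B_s)ds .
\end{equation}
The variables $e^{iW(h)}$ separate $L^1$, so the solution is unique. When $u_{t,x}\in L^2$, relation (\ref{S}) says that its chaos kernels are those of \cite[Proposition 3.2]{BT}. The square-integrable solutions are thus exactly the solutions considered there.

Let $Y^\ep_r=1_{[0,t]}(r)p_\ep(\cdot-x-B_{t-r})$ and
$$u^\ep_{t,x}=E^B[u_0(x+B_t)\cE(Y^\ep)].$$
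The approximation $u^{\ep,\delta}$ of \cite{BT} is obtained by also averaging $Y^\ep$ in time. It tends to $u^\ep$ in every $L^p$ as $\delta\to0$.

\begin{proposition}\label{UI}
Fix $(t,x)$. There is $u_{t,x}\in L^1$ satisfying (\ref{S}) if and only if $(u_{t,x}^\ep)_{\ep>0}$ is uniformly integrable. In that case $\|u_{t,x}\|_p=\sup_\ep\|u^\ep_{t,x}\|_p$ for all $p\ge1$, and $u^\ep_{t,x}\to u_{t,x}$ in $L^p$ whenever this norm is finite.
\end{proposition}

\pf By (\ref{wick}), $E[u^\ep_{t,x}\cE(ih)]=E[u_0(x+B_t)e^{iY(P_\ep h)}]$. Since $Y(P_\ep h)\to Y(h)$, any weak $L^1$ limit point satisfies (\ref{S}). Conversely, if (\ref{S}) holds, the same identity shows that $u^\ep_{t,x}=\mathsf T_\ep u_{t,x}$. All the assertions then follow from the properties of $\mathsf T_\ep$. $\Box$

\medskip
If the limit exists for all $(t,x)$, it is adapted, has a jointly measurable version, and satisfies $E|u_{t,x}|\le\|u_0\|_\infty$. It is therefore the solution.

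Let $Z^\ep$ be the value of $u^\ep_{t,x}$ for $u_0=1$, and let $Z$ be its limit, when it exists. We have $|u^\ep_{t,x}|\le\|u_0\|_\infty Z^\ep$ and $u^\ep_{t,x}\ge(\inf u_0)Z^\ep$, so it is enough to study $Z^\ep$. Translation in space and the reflection $r\mapsto t-r$ preserve the law of the noise on $[0,t]$. {\em From now on we fix $t$ and take}
$$Y^\ep_r=1_{[0,t]}(r)p_\ep(\cdot-B_r),\qquad Y(h)=\int_0^tQh(s,B_s)ds,$$
with $h$ supported in $[0,t]$. Relation (\ref{S}) now reads:
\begin{equation}\label{shift}
\mbox{under $Z\,dP$, the family $(W(h))_h$ has the law of $(W(h)+Y(h))_h$.}
\end{equation}
Put $f_\ep=P_{2\ep}f$ and
$$X(y)=\int_0^tf_\ep(y-B_r)dr,\qquad V_s(y)=\int_0^t\gamma(s-r)f_\ep(y-B_r)dr,$$
$$K=\la Y^\ep(B),Y^\ep(B')\ra=\int_0^tV_s(B_s')ds .$$
For a set $A$ of paths, let $Z_A^\ep=E^B[1_A\cE(Y^\ep)]$. Then $EZ^\ep_A=P(A)$ and $E(Z_A^\ep)^2=E[1_A(B)1_A(B')e^K]$. Constants below never depend on $\ep$. Since $\int_0^v\gamma(v-2r)dr=Hv^\theta$,
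\begin{equation}\label{EK}
EK\le\int_0^t\!\!\int_0^t\gamma(r-s)J(r+s)drds\le H\int_0^{2t}v^\theta J(v)dv .
\end{equation}

We will bound $e^K$ with $B$ frozen, by means of quadratic forms. Let
$$\Lambda(U)=\sup_{\|g\|_2=1}\Big\{\int Ug^2-\frac12\|\nabla g\|_2^2\Big\},\qquad c_d=\frac1{2d+4}.$$

\begin{lemma}\label{energy}
Let $U$ be bounded and measurable on $[0,t]\times\bR^d$, and let $S=\int_0^tU_s(B_s)ds$.

(i) For $0<s_0\le t$,
$$\log E_ye^S\le s_0\sup_{s\le s_0}\|U_s\|_\infty+\int_{s_0}^t\Lambda(U_s)ds+\frac d4\log\frac t{s_0}.$$

(ii) If $U\ge0$ and $\int U_sg^2\le c_d\|\nabla g\|_2^2+M\|g\|_2^2$ for all $s$ and all $g\in H^1$, then $\log E_ye^S\le2E_yS+2Mt$.
\end{lemma}

\pf Mollification in space does not increase $\Lambda$ and preserves the hypothesis of (ii), so we may take $U$ smooth in space. Let $q_s=p_s(\cdot-y)$, and let $\psi_sq_s$ be the density of $E_y[e^{\int_0^sU_r(B_r)dr};B_s\in\cdot]$. Put $n(s)=\int\psi_s^2q_s$. Then $n(0+)=1$ and $E_ye^S\le n(t)^{1/2}$. Integration by parts gives
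$$n'=-\int|\nabla\psi|^2q+2\int U\psi^2q,$$
and, for any $\varphi$,
\begin{equation}\label{gs}
\|\nabla(\varphi\sqrt{q_s})\|_2^2\le\int|\nabla\varphi|^2q_s+\frac d{2s}\int\varphi^2q_s .
\end{equation}
Taking $\varphi=\psi$, we get $n'\le2(\Lambda(U_s)+d/(4s))n$. This proves (i).

For (ii), take $\varphi=\psi-\int\psi q$. The Gaussian Poincar\'e inequality gives $\int\varphi^2q\le s\int|\nabla\psi|^2q$. By (\ref{gs}),
$$\int U\psi^2q\le2n\int Uq+2\int U\varphi^2q\le2n\int Uq+\frac12\int|\nabla\psi|^2q+2Mn .$$
Hence $n'\le4(\int U_sq_s+M)n$, and (ii) follows. $\Box$

\medskip
Let $g_j$ and $g_{\le k}$ be the Fourier restrictions of $g$ to $\{2^{j-1}<|\xi|\le2^j\}$ and $D_{2^k}$, and let $g_{>k}=g-g_{\le k}$. If $\hat g$ is supported in $D_{2^j}$, then $g=P_{\sigma_j}\varphi$ with $\|\varphi\|_2^2\le e\|g\|_2^2$. By Jensen's inequality, for $U\ge0$,
\begin{equation}\label{bern}
\int Ug^2\le e\|P_{\sigma_j}U\|_\infty\|g\|_2^2 .
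\end{equation}

\begin{lemma}\label{LP}
Let $0\le U\le\sum_lU^l$ with $U^l\ge0$. Suppose that $\sigma_j\|P_{\sigma_j}U^l\|_\infty\le aw_{jl}^2$ for $j>k$, where all row and column sums of $(w_{jl})$ are at most $C_0$. Then
$$\int Ug^2\le8eC_0^2a\|\nabla g\|_2^2+2e\|P_{\sigma_k}U\|_\infty\|g\|_2^2 .$$
\end{lemma}

\pf By (\ref{bern}), the triangle inequality and the Cauchy--Schwarz inequality,
$$\int U^lg_{>k}^2\le4ea\Big(\sum_{j>k}w_{jl}\|\nabla g_j\|_2\Big)^2\le4eaC_0\sum_{j>k}w_{jl}\|\nabla g_j\|_2^2 .$$
Sum over $l$, and apply (\ref{bern}) to $g_{\le k}$. $\Box$

\begin{lemma}\label{occ}
There is $C=C(d)$ with the following property. For $R\ge1$, $\sigma\le1$ and any integer $n\ge1$, outside an event of probability at most $(CR/\sqrt\sigma)^de^{-n}$,
$$\|P_\sigma(X1_{D_R})\|_\infty\le Cn\int_0^{t/n}J(\sigma+v)dv .$$
\end{lemma}

\pf Let $k$ be the last integral. For fixed $z$, apply Khasminskii's lemma on $n$ successive intervals. This gives $E\exp(P_{2\sigma}X(z)/2k)\le2^n$, so $P(P_{2\sigma}X(z)>4kn)\le e^{-n}$. Take a union bound over a $\sqrt\sigma$-net of $D_R$. For any $x$, let $z$ be a net point within $\sqrt\sigma$ of the projection of $x$ on $D_R$. Then $p_\sigma(x-y)\le Cp_{2\sigma}(z-y)$ for all $y\in D_R$, and the bound follows. $\Box$

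\begin{proposition}\label{form}
There is $c_1=c_1(d,H)>0$ with the following property. Suppose that (\ref{A}) holds and $b<c_1$. Given $R\ge1$ and $\eta>0$, there is $M$ such that for every $\ep$, outside an event of probability at most $\eta+P(\sup_{[0,t]}|B|>R)$,
\begin{equation}\label{fb}
\int_{D_R}V_sg^2\le c_d\|\nabla g\|_2^2+M\|g\|_2^2\quad\mbox{for all }s\le t,\ g\in H^1 .
\end{equation}
\end{proposition}

\pf Take $b<a<c_1$. Then $J(\sigma)\le a\sigma^{-1-\theta}\ell(\sigma)^{-\theta}$ for small $\sigma$.

{\em Case $H<1$.} For small $\sigma$ we have $\int_0^tJ(\sigma+v)dv\le2\theta^{-1}a(\sigma\ell(\sigma))^{-\theta}$. Apply Lemma \ref{occ} with $\sigma=\sigma_j$ and $n=\lceil(d+1)\ell(\sigma_j)\rceil$. If $k$ is large, then with probability at least $1-\eta$,
$$\|P_{\sigma_j}(X1_{D_R})\|_\infty\le Ca\,\sigma_j^{-\theta}\ell(\sigma_j)^{1-\theta}\quad\mbox{for all }j>k .$$
Decompose the time kernel into scales:
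$$V_s1_{D_R}\le\sum_{l\in\bZ}U^l,\qquad U^l=C\sigma_l^{\theta-1}1_{D_R}\int_0^t1_{\{|r-s|\le\sigma_l\}}f_\ep(\cdot-B_r)dr .$$
We can bound $U^l$ either by $C\sigma_l^{\theta-1}X1_{D_R}$, or by using $P_{\sigma_j}f_\ep\le J(\sigma_j)$. The two bounds give
$$\sigma_j\|P_{\sigma_j}U^l\|_\infty\le Ca\min(z_{jl}^{1-\theta},z_{jl}^{-\theta}),\qquad z_{jl}=\sigma_j\ell(\sigma_j)/\sigma_l,$$
with $C=C(d,H)$. The numbers $z_{jl}$ are geometric in $l$, and $z_{j+1,l}\le z_{jl}/2$. Since $0<\theta<1$, Lemma \ref{LP} applies with $C_0=C_0(H)$. Also $\|P_{\sigma_k}V_s\|_\infty\le2t^\theta J(\sigma_k)$. So (\ref{fb}) holds if $c_1$ is small.

{\em Case $H=1$.} Now $V_s=X$. For small $\tau=\sigma_i$, put
$$\Phi_\tau=\int_0^\tau P_vf_\ep\,dv,\qquad U_\tau(x)=\int_0^\tau P_vX(x)dv=\int_0^t\Phi_\tau(x-B_r)dr .$$

{\em Step 1.} We estimate the tail of $U_\tau$. Write $\Phi_\tau=\sum_{l\ge i}\Phi^l$ with $\Phi^l=\int_{\sigma_{l+1}}^{\sigma_l}P_vf_\ep\,dv$, and let $k=\lfloor i/2\rfloor$. For $j>k$,
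$$\sigma_j\|P_{\sigma_j}\Phi^l\|_\infty\le\sigma_j\sigma_lJ(\sigma_j\vee\sigma_{l+1})\le32a\,4^{-|j-l|}/\ell(\tau).$$
Also $\|P_{\sigma_k}\Phi_\tau\|_\infty\le\tau J(\sqrt\tau)\le2a/\ell(\tau)$. By Lemma \ref{LP}, there is an absolute constant $C_1$ such that $\lambda\Phi_\tau$ satisfies the hypothesis of Lemma \ref{energy}(ii), with $\lambda=c_d\ell(\tau)/(C_1a)$ and $M=c_d$. By (\ref{A}), for small $\tau$,
$$\sup_yE_y\int_0^t\Phi_\tau(B_r)dr\le\int_0^\tau\!\!\int_0^tJ(v+r)drdv\le c_d/8 .$$
Hence $\sup_yE_y\exp(\lambda\int_0^t\Phi_\tau(B_r)dr)\le Ce^{\lambda c_d/4}$.

Let $G=\{\sup_{[0,t]}|B|\le R\}$. In the integral defining $X(x)$, substitute $y=x-B_r$. The parts of the path before and after time $r$, viewed from $B_r$, are independent Brownian motions. Therefore
\begin{equation}\label{palm}
E\Big[1_G\int_{D_R}X1_{\{U_\tau>c_d\}}dx\Big]\le Ce^{-\lambda c_d}e^{\lambda c_d/2}\,t\int_{D_{2R}}f_\ep\,dy\le C\tau^d,
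\end{equation}
provided $c_1\le c_d^2/(2dC_1)$. We used $\int_{D_{2R}}f_\ep\le C_RJ(1)$.

Fix $i_0$ such that (\ref{palm}) holds for $i\ge i_0$. Let $\tau(x)$ be the largest $\sigma_i$, $i\ge i_0$, with $U_{\sigma_i}(x)\le c_d$. It exists because $X$ is bounded. Let $\nu(dx)=X1_{D_R}dx$. Summing (\ref{palm}) over $i$ gives
\begin{equation}\label{tau}
E\Big[1_G\int\tau(x)^{-d/2}\nu(dx)\Big]\le C .
\end{equation}

{\em Step 2.} We deduce (\ref{fb}). For smooth $g$, put
$$g_*(x)=g(x)-P_{\tau(x)}g(x)=-\frac12\int_0^{\tau(x)}P_v\Delta g(x)dv .$$
For $\varphi\in L^2(\nu)$,
$$\int\varphi g_*d\nu=-\frac12\int_0^\infty\big\la P_{v/2}(\varphi1_{\{\tau>v\}}\nu),P_{v/2}\Delta g\big\ra_{L^2}\,dv .$$
We have $\int_0^\infty\|P_{v/2}\Delta g\|_2^2dv=2\|\nabla g\|_2^2$. The corresponding integral for the first factor is
$$\iint\varphi(x)\varphi(y)\int_0^{\tau(x)\wedge\tau(y)}p_v(x-y)dv\,\nu(dx)\nu(dy).$$
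By symmetry, it is at most $\int\varphi(x)^2U_{\tau(x)}(x)\nu(dx)\le c_d\int\varphi^2d\nu$. Thus $\int g_*^2d\nu\le\frac12c_d\|\nabla g\|_2^2$. Since $|P_\tau g|^2\le\tau^{-d/2}\|g\|_2^2$, we obtain
$$\int g^2d\nu\le c_d\|\nabla g\|_2^2+2\|g\|_2^2\int\tau(x)^{-d/2}\nu(dx).$$
Now use (\ref{tau}) and Markov's inequality. $\Box$

\begin{theorem}\label{exist}
There are constants $0<c_1\le c_2<\infty$, depending only on $d$ and $H$, such that the following holds.

(i) If (\ref{A}) holds and $b<c_1$, then (\ref{heat}) has a unique integrable solution on $\bR_+\times\bR^d$, and $u^\ep_{t,x}\to u_{t,x}$ in $L^1$.

(ii) If $\inf u_0>0$, and either (\ref{A}) fails or $b>c_2$, then (\ref{heat}) has no integrable solution on any interval $[0,T]$.

In particular, when $\inf u_0>0$, the equation driven by $\lambda\dot W$ is solvable for every $\lambda>0$ if and only if (\ref{A}) and (\ref{B}) hold.
\end{theorem}

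\pf {\em Step 1.} We prove (i), by discarding a small set of paths as in \cite{QRV}. Let $A=A_\ep$ be the set on which $\sup_{[0,t]}|B|\le R$, (\ref{fb}) holds, and $E^{B'}K\le M$. By Proposition \ref{form} and (\ref{EK}), a suitable choice of $R$ and $M$ makes $P(A^c)$ arbitrarily small, uniformly in $\ep$. Lemma \ref{energy}(ii), applied to $V1_{D_R}$, gives $E(Z_A^\ep)^2\le e^{2M+2Mt}$. Since $E|Z^\ep-Z^\ep_A|=P(A^c)$, the family $(Z^\ep)$ is uniformly integrable. Apply Proposition \ref{UI}.

{\em Step 2.} Suppose that $Z$ exists and (\ref{A}) fails. We use the observation of \cite{shamov} that a randomized shift is continuous in probability. Let $h^\ep_r=1_{[0,t]}(r)p_{\ep+r}$ and
$$G_\ep=EY(h^\ep)=\int_0^t\!\!\int_0^t\gamma(r-s)J(\ep+r+s)drds\ge H\int_0^tv^\theta J(\ep+v)dv .$$
Then $G_\ep\to\infty$ and $\|h^\ep\|^2\le G_\ep$. For any $(s_0,y)$,
\begin{align*}
E_{s_0,y}\int_{s_0}^tQh^\ep(s,B_s)ds&\le\int_0^t\!\!\int_0^t\gamma(s_0+s-r)J(\ep+r+s)drds\\
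&\le H\int_0^{2t}v^\theta J(\ep+v)dv\le4G_\ep .
\end{align*}
Let $h=h^\ep/G_\ep$. Then $Y(h)$ has mean $1$, and its second moment is at most $32$. On the other hand, $\|h\|\to0$, so (\ref{S}) gives $Ee^{icY(h)}\to1$ for all real $c$. Thus $Y(h)\to0$ in probability, a contradiction.

{\em Step 3.} Suppose that $Z$ exists and $b>a$. Let $\sigma\to0$ along a sequence on which $(2\sigma)^{2H}\ell(2\sigma)^\theta J(2\sigma)\ge a$, and write $\ell=\ell(\sigma)$. In this step, $c$ depends only on $d$ and $H$. Recall that $P(\sup_{[0,\delta]}|B|\le\sqrt\sigma)\ge ce^{-C_2\delta/\sigma}$ with $C_2=C_2(d)$. For $\delta=\sigma\ell/(2C_2)$ this probability is at least $c\sqrt\sigma$.

Take $\lfloor t/\delta\rfloor$ disjoint intervals $I\subset[0,t]$ of length $\delta$, and the points $z\in\sqrt\sigma\,\bZ^d$ with $|z|\le\sigma^{-1/2}$. For small $\sigma$ there are at most $\sigma^{-d-2}$ pairs $(I,z)$. By independence of increments, with probability tending to one some pair satisfies $|B_s-z|\le(1+\sqrt d)\sqrt\sigma$ on $I$.

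All the functions $h=1_I\otimes p_\sigma(\cdot-z)$ have the same norm $w$, and
$$w^2=\delta^{2H}J(2\sigma)\ge ca\ell .$$
If $|y|\le(1+\sqrt d)\sqrt\sigma$, then $p_\sigma(y-\cdot)\ge cp_{\sigma/2}$, so $P_\sigma f(y)\ge cJ(2\sigma)$. Hence $\max_hY(h)\ge cw^2$ with probability tending to one. The event
$$\Omega_\sigma=\Big\{\max_h|W(h)|\le w\sqrt{2(d+3)\ell}\Big\}$$
also has probability tending to one. If $a$ exceeds a constant $c_2(d,H)$, then $cw>2\sqrt{2(d+3)\ell}$, and (\ref{shift}) gives $E[Z1_{\Omega_\sigma}]\to0$. This contradicts $EZ=1$, and (ii) is proved.

Finally, replacing $W$ by $\lambda W$ multiplies $b$ by $\lambda^2$. $\Box$

\section{Moments and the intersection local time}

For a measurable family $\rho=(\rho_s)_{s\le t}$ of probability densities, put $\cI(\rho)=\int_0^t\|\nabla\sqrt{\rho_s}\|_2^2ds$ and $\|\rho\|=\lim_{\ep\to0}\|P_\ep\rho\|\in[0,\infty]$. We only consider families with $\cI(\rho)<\infty$. Recall that $\cI$ is convex. Taking $t=1$, define
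$$\kappa=\inf\Big\{k>0:\ \sup_\rho\big(\|\rho\|^2-k\,\cI(\rho)\big)<\infty\Big\},\qquad\inf\emptyset=\infty .$$
A linear change of time shows that the corresponding constant on $[0,t]$ is $\kappa t^\theta$.

\begin{lemma}\label{GN}
We have $2m/d\le\kappa\le Cm$, where $C$ is absolute. If $m<\infty$, then $\|g^2\|_{\cP}^2\le C'(1+\|\nabla g\|_2^2)$ whenever $\|g\|_2=1$.
\end{lemma}

\pf For $t=1$ and $\rho_s=p_\sigma$, we have $\|\rho\|^2=J(2\sigma)$ and $\cI(\rho)=d/(4\sigma)$. This gives the lower bound.

Let $a>m$. Then $\mu(D_{2^{j+1}})\le Ca4^j$ for large $j$. The Fourier transform of $g_{\le j-1}^2$ vanishes for $|\xi|>2^j$, so there $|\widehat{g^2}(\xi)|\le2\|g_{>j-1}\|_2$. Therefore
$$\|g^2\|_{\cP}^2\le C_a+Ca\sum_j4^j\|g_{>j-1}\|_2^2\le C_a+Ca\|\nabla g\|_2^2 .$$
It remains to note that $\|\rho\|^2\le2\int_0^1\|\rho_s\|^2_{\cP}ds$ when $t=1$. $\Box$

\medskip
As in \cite{CDOT}, lower bounds come from testing against exponentials. Let $p>1$. By (\ref{shift}), H\"older's inequality and (\ref{wick}),
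\begin{equation}\label{test}
Ee^{Y(h)}=E[Z\cE(h)]\le\|Z\|_p\exp\frac{\|h\|^2}{2(p-1)},\qquad h\in\cD .
\end{equation}

\begin{proposition}\label{lower}
If $Z$ exists and belongs to $L^p$, then $(p-1)\kappa t^\theta\le1$.
\end{proposition}

\pf Let $\lambda=p-1$.

{\em Step 1.} Let $\rho^1,\dots,\rho^n$ be probability densities with $\int|x|^2\rho^i\le d$. Put $\bar\rho=\sum_i1_{I_i'}\otimes\rho^i$ and $\bar\cI=\frac tn\sum_i\|\nabla\sqrt{\rho^i}\|_2^2$. We claim that
\begin{equation}\label{step}
\lambda\|\bar\rho\|^2\le\bar\cI+C_n\log(2+\bar\cI).
\end{equation}
By truncation, smoothing and Fatou's lemma, we may assume that each $\rho^i$ is a Gaussian convolution of a compactly supported law, with second moment at most $d+1$. Then $\nabla\log\rho^i$ is Lipschitz.

On the intervals $I_i'$, run independent stationary diffusions with drift $\frac12\nabla\log\rho^i$ and marginal density $\rho^i$. Join them by Brownian bridges, starting from $0$, and call the resulting law $\mathbb Q$. By Girsanov's theorem and the chain rule, its entropy relative to Wiener measure is at most
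$$\frac12\bar\cI+\sum_i\int\rho^i\log\rho^i+C_n .$$
The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} gives $\int\rho^i\log\rho^i\le\frac d2\log\|\nabla\sqrt{\rho^i}\|_2^2+C$. Take $h=\lambda\bar\rho$. Since $Qh\ge0$, we have $E_{\mathbb Q}Y(h)\ge\lambda\|\bar\rho\|^2$. By Jensen's inequality,
$$\log Ee^{Y(h)}\ge\lambda\|\bar\rho\|^2-\tfrac12\bar\cI-C_n\log(2+\bar\cI).$$
Comparing with (\ref{test}) proves (\ref{step}). The choice $n=2$, $\rho^i=p_\sigma$ shows that $m<\infty$.

{\em Step 2.} We reduce a general $\rho$ to one with bounded second moments. For $g=\sqrt{\rho_s}$, let $w=(2\pi)^{-d}|\hat g|^2$ and $\tilde w=P_1w$. Let $\tilde g$ be the real function with Fourier transform $((2\pi)^d\tilde w)^{1/2}$. Then $\|\tilde g\|_2=1$ and $\|\nabla\tilde g\|_2^2=\|\nabla g\|_2^2+d$. By convexity, $\int|x|^2\tilde g^2=\|\nabla\sqrt{\tilde w}\|_2^2\le d/4$. By the Cauchy--Schwarz inequality,
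$$|\widehat{g^2}(\xi)|\le\int\sqrt{w(\zeta)w(\zeta-\xi)}\,d\zeta\le\int\sqrt{\tilde w(\zeta)\tilde w(\zeta-\xi)}\,d\zeta=\widehat{\tilde g^2}(\xi).$$
So replacing each $\rho_s$ by $\tilde g^2$ does not decrease $\|\rho\|$, and increases $\cI(\rho)$ by $td$.

{\em Step 3.} After this replacement, apply (\ref{step}) to $\bar\rho=\Pi_n\rho$. By convexity, $\bar\cI\le\cI(\rho)$. By (\ref{Pi}) and Lemma \ref{GN}, $\|\rho-\bar\rho\|^2\le C\epsilon_n(1+\cI(\rho))$. Given $\eta>0$, we choose $n$ large and obtain $\lambda\|\rho\|^2\le(1+\eta)\cI(\rho)+C_\eta$ for all $\rho$. $\Box$

\medskip
For the converse, we group the paths according to the low frequencies of $Y^\ep$. Within each group, $Z^\ep$ behaves like a single exponential, whose $L^p$ norm is explicit for all $p>1$.

\begin{proposition}\label{upper}
If $p>1$ and $(p-1)\kappa t^\theta<1$, then $\sup_\ep\|Z^\ep\|_p<\infty$.
\end{proposition}

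\pf By Lemma \ref{GN}, $J(v)\le C/v$ for $v\le t+1$. Choose an integer $q\ge2$ and numbers $p_1,\lambda$ such that
$$\frac1p=\frac1{p_1}+\frac1q,\qquad0<p_1-1<\lambda,\qquad\lambda\kappa t^\theta<1 .$$
Then
\begin{equation}\label{var}
\lambda\|\rho\|^2\le\cI(\rho)+C\quad\mbox{for all }\rho .
\end{equation}
The remaining parameters are chosen in this order: a small $\eta>0$ (in Step 5), $\beta=\binom q2/\eta$, a large $M$ (Step 2), a large $n$ (Step 3), and finally a large $k_0$. Below, $N=4^k$ with $k\ge k_0$.

{\em Step 1.} We assign a level to each path. Apply Lemma \ref{occ} with $R=N$ and $\sigma=\sigma_j$, using $2^{j+k}$ intervals. The resulting bound satisfies
$$\sigma_j2^{j+k}\int_0^{t2^{-j-k}}J(\sigma_j+v)dv\le C2^{k-j}\log(1+t2^{j-k})\le C(N\sigma_j)^{1/4}.$$
So there is an event $G_N$, with $P(G_N^c)\le e^{-N/2}$, on which $\sup_{[0,t]}|B|\le N$ and
$$\sigma_j\|P_{\sigma_j}(X1_{D_N})\|_\infty\le C(N\sigma_j)^{1/4}\quad\mbox{for all }j\ge k .$$
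Let $\tilde V_s=V_s1_{D_N}$. Split the integral defining $V_s$ at $|r-s|=\delta$. On $G_N$ this gives
$$\sigma_j\|P_{\sigma_j}\tilde V_s\|_\infty\le C\delta^\theta+C\delta^{\theta-1}(N\sigma_j)^{1/4}.$$
Take $\delta=(N\sigma_j)^{1/4}$. Since $\|P_v\tilde V_s\|_\infty$ is nonincreasing in $v$, we get
\begin{equation}\label{kato}
v\|P_v\tilde V_s\|_\infty\le C(Nv)^{\theta/4},\qquad0<v\le1/N,\ s\le t .
\end{equation}
Let $A_N=G_N\setminus\bigcup_{N'<N}G_{N'}$. These sets partition path space up to a null set, and $P(A_N)\le e^{-N/8}$ for $k>k_0$.

{\em Step 2.} We bound the high frequencies. Put $\sigma=1/(MN)$ and
$$Y^{\rm lo}=P_{\sigma/2}Y^\ep,\qquad Y^{\rm hi}=(1-P_\sigma)^{1/2}Y^\ep,$$
$$K^{\rm hi}=\la Y^{\rm hi}(B),Y^{\rm hi}(B')\ra=\int_0^t(V_s-P_\sigma V_s)(B_s')ds .$$
We claim that, for $M$ large,
\begin{equation}\label{hi}
E\big[1_{G_N}(B)1_{G_N}(B')e^{\beta K^{\rm hi}}\big]\le C_Me^{tN}.
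\end{equation}
Let $U_s=\tilde V_s-P_\sigma\tilde V_s$. For $B,B'\in G_N$,
$$K^{\rm hi}\le\int_0^\sigma\tilde V_s(B_s')ds+\int_\sigma^tU_s(B_s')ds .$$
Fix $B\in G_N$. By (\ref{kato}), Khasminskii's lemma applies to the first integral with constant $CM^{-\theta/4}$. For large $M$, its exponential moment of order $2\beta$ is therefore at most $2$.

For the second integral, let $\|g\|_2=1$ and $\mathcal N^2=\|\nabla g\|_2^2+N$. Let $|\cdot|_s$ be the norm of $L^2(\tilde V_sdx)$, let $g^z=g(\cdot+z)$, and write $g_k$ for $g_{\le k}$. By (\ref{bern}) and (\ref{kato}), for $j\ge k$,
$$|g_j^z|_s\le C2^{(k-j)\theta/4}\mathcal N,\qquad|g_j-g_j^z|_s\le C2^{(k-j)\theta/4}(2^j|z|)^{\theta/8}\mathcal N .$$
Summing over $j$ gives $|g+g^z|_s\le C\mathcal N$ and $|g-g^z|_s\le C(\sqrt N|z|)^{\theta/8}\mathcal N$. Hence
$$\int U_sg^2=\int p_\sigma(z)\int\tilde V_s\,(g-g^z)(g+g^z)\,dx\,dz\le CM^{-\theta/16}\mathcal N^2 .$$
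For large $M$, it follows that $\Lambda(2\beta U_s)\le N/2$. By Lemma \ref{energy}(i) with $s_0=\sigma$, the second integral has exponential moment of order $2\beta$ at most $(tMN)^{d/4}e^{tN/2}$. The Cauchy--Schwarz inequality now gives (\ref{hi}).

{\em Step 3.} We cover the low frequencies, using Maurey's sampling argument \cite{pisier}. Put $\varphi_z=p_{\ep+\sigma/2}(\cdot-z)$. Then $Y^{\rm lo}_r=\varphi_{B_r}$ and $\|\varphi_z\|^2_{\cP}\le J(\sigma)\le CMN$. By (\ref{Pi}),
$$\|Y^{\rm lo}-\Pi_nY^{\rm lo}\|^2\le C\epsilon_nMN .$$
Choose $s_i$ independently and uniformly in $I_i$. The sum $\sum_i1_{I_i'}\otimes\varphi_{B_{s_i}}$ has mean $\Pi_nY^{\rm lo}$ and variance at most $Cn^{-\theta}MN$. Some choice of the $s_i$ does at least as well as this average. Next, round each $B_{s_i}$ to $N^{-1}\bZ^d$. The squared error is at most $CM^2$, because
$$\|\varphi_z-\varphi_{z'}\|_{\cP}^2\le C|z-z'|^2\sigma^{-1}J(\sigma/2).$$
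Thus $A_N$ can be partitioned into at most $(5N^2)^{dn}$ cells $A$, each with a center $y=\sum_i1_{I_i'}\otimes\varphi_{z_i}$, such that $\|Y^{\rm lo}-y\|^2\le C(\epsilon_n+n^{-\theta})MN+CM^2$ on $A$. Also $\|y\|^2\le CMN$. For $n$ and $k_0$ large, we conclude that
\begin{equation}\label{cell}
\|Y^{\rm lo}-y\|^2\le\eta N,\qquad|\la y,Y^{\rm lo}-y\ra|\le\eta N\quad\mbox{on }A .
\end{equation}

{\em Step 4.} We bound the probability of a cell. We have $\la y,Y^{\rm lo}\ra=\int_0^tw_s(B_s)ds$, where $w=P_{\ep+\sigma/2}Qy$ satisfies $0\le w\le CMN$. For every $\rho$, by (\ref{var}),
$$\lambda\iint w\rho\,dxds-\frac12\cI(\rho)\le\frac\lambda2\|y\|^2+\frac\lambda2\|\rho\|^2-\frac12\cI(\rho)\le\frac\lambda2\|y\|^2+C .$$
The map $s\mapsto w_s\in L^\infty$ is continuous, so we may optimize over piecewise constant $\rho$. This yields $\int_0^t\Lambda(\lambda w_s)ds\le\frac\lambda2\|y\|^2+C$. Note that $\Lambda(\lambda w_s)\ge0$. Lemma \ref{energy}(i) with $s_0=\sigma$, Chebyshev's inequality and (\ref{cell}) give
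\begin{equation}\label{PA}
P(A)\le e^{-\lambda\|y\|^2+\lambda\eta N}Ee^{\lambda\la y,Y^{\rm lo}\ra}\le C_MN^{d/4}e^{-\lambda\|y\|^2/2+\lambda\eta N}.
\end{equation}

{\em Step 5.} We bound the norm of $Z_A^\ep$. The map $h\mapsto(P_{\sigma/2}h,(1-P_\sigma)^{1/2}h)$ is an isometry into $\cH\cP\oplus\cH\cP$. So the law of $Z^\ep_A$ does not change if we replace $Y^\ep$ by $(Y^{\rm lo},Y^{\rm hi})$, and $W$ by an isonormal process on the direct sum. Let $\Theta=(Y^{\rm lo}-y,Y^{\rm hi})$. By (\ref{cell}),
$$Z^\ep_A=\cE(y)\,E^B\big[1_Ae^{-\la y,Y^{\rm lo}-y\ra}\cE(\Theta)\big]\le e^{\eta N}\cE(y)\,E^B[1_A\cE(\Theta)] .$$
By (\ref{wick}), (\ref{cell}), H\"older's inequality and (\ref{hi}),
\begin{align*}
\big\|E^B[1_A\cE(\Theta)]\big\|_q^q&\le e^{\binom q2\eta N}E\Big[\prod_{i\le q}1_A(B^i)\exp\sum_{i<j}K^{\rm hi}(B^i,B^j)\Big]\\
&\le e^{\binom q2\eta N}P(A)^{q(1-\eta)}(C_Me^{tN})^\eta .
\end{align*}
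Consequently,
$$\|Z_A^\ep\|_p\le C_Me^{(1+q+t)\eta N}e^{(p_1-1)\|y\|^2/2}P(A)^{1-\eta}.$$
Let $\vartheta=(p_1-1)/\lambda<1$. We estimate $P(A)^\vartheta$ by (\ref{PA}), which cancels the factor containing $\|y\|$. We estimate $P(A)^{1-\eta-\vartheta}$ by Step 1. For $k>k_0$ this gives
$$\|Z^\ep_A\|_p\le C_MN^{d/4}\exp\Big\{(q+t+p_1)\eta N-(1-\eta-\vartheta)\frac N8\Big\}.$$
Choose $\eta$ so small that the exponent is $-cN$ with $c>0$. For $k=k_0$ the norms are bounded by a constant. The number of cells is polynomial in $N$, so the sum over all cells and levels is bounded uniformly in $\ep$. $\Box$

\medskip
We can now state the main theorem. Let $T_p=[(p-1)\kappa]^{-1/(2H-1)}\in[0,\infty]$.

\begin{theorem}\label{main}
Let $1/2<H\le1$, let $f$ be as in Section 2, and let $p>1$.

(i) If $t<T_p$, then the solution exists, $\sup_x\|u_{t,x}\|_p<\infty$, and $u^\ep_{t,x}\to u_{t,x}$ in $L^p$. If $k\ge2$ is an integer and $t<T_k$, then
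$$L_t^{B^i,B^j}=\lim_{\ep\to0}\int_0^t\!\!\int_0^t\gamma(r-s)f_\ep(B^i_r-B^j_s)drds$$
exists in $L^2$ for $i\ne j$, and
$$E[u_{t,x}^k]=E\Big[\prod_{i=1}^ku_0(x+B_t^i)\exp\Big(\sum_{i<j}L_t^{B^i,B^j}\Big)\Big].$$

(ii) If $\inf u_0>0$ and $t>T_p$, then no solution satisfies $u_{t,x}\in L^p$.

(iii) If $d\ge2$ and $\mu(d\xi)=c|\xi|^{2-d}d\xi$, then (ii) also holds for $t=T_p$.
\end{theorem}

\pf If $T_p>0$, then $m<\infty$. Hence (\ref{A}) holds and $b=0$, and Theorem \ref{exist} gives the solution. The $L^p$ assertions in (i) and (ii) follow from Propositions \ref{UI}, \ref{upper} and \ref{lower}. Part (iii) is proved in the Appendix.

For the moment formula, write $K^\ep_{ij}$ for the double integral. By (\ref{wick}),
$$E(u_{t,x}^\ep)^k=E\Big[\prod_iu_0(x+B^i_t)\,e^{\sum_{i<j}K^\ep_{ij}}\Big].$$
Apply Proposition \ref{upper} to the kernel $(1+\eta)f$, with $\eta$ small. It shows that the exponential is bounded in $L^{1+\eta}$, and hence uniformly integrable. In Fourier variables, $E[K^\ep_{12}K^{\ep'}_{12}]$ is the integral of $e^{-\ep|\xi_1|^2-\ep'|\xi_2|^2}$ against a nonnegative measure. It is bounded, so it converges monotonically as $\ep,\ep'\to0$. Thus $K^\ep_{12}$ is Cauchy in $L^2$, and we may pass to the limit. $\Box$

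\medskip
The criteria for square-integrable solutions and the table in the Introduction now follow from Theorems \ref{exist} and \ref{main}, Lemma \ref{GN} and Example 2.1.

\appendix
\section{The critical time}

We prove Theorem \ref{main}(iii). Here $f$ is a multiple of $|x|^{-2}$ if $d\ge3$, and of $\delta_0$ if $d=2$. Let $\lambda=p-1$ and suppose that $\lambda\kappa t^\theta=1$. The dilation $\rho^N_s(x)=N^{d/2}\rho_s(\sqrt Nx)$ multiplies both $\|\rho\|^2$ and $\cI(\rho)$ by $N$. Hence
\begin{equation}\label{sharp}
\sup_\rho\lambda\|\rho\|^2/\cI(\rho)=1 .
\end{equation}
Let $q=d/(d-1)$. The Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities give
$$\|f*\varphi\|_d\le C\|\varphi\|_q,\qquad\|\varphi\|_{\cP}\le C\|\varphi\|_q,\qquad\|g^2\|_q\le C\|\nabla g\|_2\|g\|_2 .$$

{\em Step 1.} The supremum in (\ref{sharp}) is attained. By the Riesz and P\'olya--Szeg\H{o} rearrangement inequalities \cite{LL} and by dilation, there is a maximizing sequence $\rho^{(k)}$ of radial families with $\cI=1$. The radial functions in $H^1$ embed compactly in $L^{2q}$ \cite{strauss}. So, for each $n$, the sequence $\Pi_n\rho^{(k)}$ is precompact in $\cH\cP$. By (\ref{Pi}), so is $\rho^{(k)}$. A subsequence converges in $\cH\cP$, and weakly in $L^2([0,t];L^q)$, to some $\rho\ge0$. This limit satisfies $\lambda\|\rho\|^2=1$, $\cI(\rho)\le1$, and $a_s:=\int\rho_s\le1$.

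Consider the densities $\rho_s/a_s$, indexed by the new time $\int_0^sa_rdr\in[0,t']$. This change preserves $\cI$. It shortens distances in time, so it does not decrease $\|\cdot\|$. Therefore $1\le\lambda\kappa(t')^\theta\cI(\rho)$. It follows that $t'=t$, that $a_s=1$ a.e., and that $\cI(\rho)=1$.

{\em Step 2.} Let $U=\lambda Q\rho$. For every family $\rho'$,
$$\iint U\rho'-\frac12\cI(\rho')\le\frac\lambda2\|\rho\|^2+\frac\lambda2\|\rho'\|^2-\frac12\cI(\rho')\le\frac12,$$
with equality for $\rho'=\rho$. So $g_s=\sqrt{\rho_s}$ attains $\Lambda_s:=\Lambda(U_s)$ for a.e.\ $s$, and $\int_0^t\Lambda_sds=1/2$. Since $\Lambda_s\ge0$, we have $\frac12\|\nabla g_s\|_2^2\le\|U_s\|_d\|\rho_s\|_q$. Hence
$$\|\rho_s\|_q\le C\|U_s\|_d\le C\int_0^t\gamma(r-s)\|\rho_r\|_qdr .$$
Finitely many iterations show that $\|\rho_s\|_q$ is bounded. Thus $s\mapsto U_s\in L^d$ is continuous.

{\em Step 3.} We show that $\Lambda_s>0$ for every $s\in[0,t]$. For $d=2$, this holds for any nonzero nonnegative potential. For $d\ge3$, let $\mathfrak h=\sup\int fg^2/\|\nabla g\|_2^2$, which is finite by Hardy's inequality. Put
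$$\Gamma_s=\int_0^t\gamma(r-s)dr=H(s^\theta+(t-s)^\theta).$$
For $\|g\|_2=1$, translation invariance gives $\|g^2\|_{\cP}^2\le\mathfrak h\|\nabla g\|_2^2$. So (\ref{sharp}) implies $\lambda\mathfrak h\max\Gamma\ge1$, and therefore
$$\lambda\mathfrak h\Gamma_s\ge\min\Gamma/\max\Gamma=2^{\theta-1}>1/2 .$$
Choose a normalized $g$ with $\lambda\Gamma_s\int fg^2>\frac12\|\nabla g\|_2^2$, and let $g^R=R^{-d/2}g(\cdot/R)$. By Fatou's lemma, $\liminf_{R\to\infty}R^2\int U_s(g^R)^2\ge\lambda\Gamma_s\int fg^2$. Thus $\Lambda_s>0$.

A potential in $L^d$ is a form-compact perturbation of $\Delta$. So $\Lambda_s$ is a simple isolated eigenvalue of $\frac12\Delta+U_s$. We take $g_s$ to be its positive normalized eigenfunction, for every $s$. By analytic perturbation theory \cite[Chapter VII]{kato} and compactness of $[0,t]$, the spectral gap is at least some $\omega_0>0$, and
\begin{equation}\label{lip}
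\|\rho_s-\rho_{s'}\|_q\le C\|g_s-g_{s'}\|_{H^1}\le C\|U_s-U_{s'}\|_d .
\end{equation}

{\em Step 4.} We show that $s\mapsto g_s$ is absolutely continuous. Extend $\rho$ by zero, and extend $U$ to $\bR$ as the time convolution $\lambda\tilde\gamma*(f*\rho)$, where $\tilde\gamma=\gamma1_{[-t,t]}$. Let $\nabla_\delta$ be the time increment of step $\delta$, and put $\omega(\delta)=\int\|\nabla_\delta U_s\|_dds$. We have $\|\nabla_\delta\tilde\gamma\|_1\le C\delta^\theta$. By (\ref{lip}), $\int\|\nabla_\delta\rho_s\|_qds\le C(\omega(\delta)+\delta)$. Since $2\nabla_\delta=\nabla_{2\delta}-\nabla_\delta^2$, it follows that
$$2\omega(\delta)\le\omega(2\delta)+C\delta^\theta(\omega(\delta)+\delta).$$
Iteration shows that $\omega(\delta)/\delta$ is bounded along $\delta=2^{-j}$. Hence $\rho$ has bounded variation in $L^q$. Then $\partial_sU$ is the convolution of $\tilde\gamma\in L^1$ with an $L^d$-valued measure of finite variation, so it is integrable. Now apply (\ref{lip}).

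{\em Step 5.} We conclude with the standard adiabatic argument. Let $\phi$ solve $\partial_s\phi=N(\frac12\Delta+U_s-\Lambda_s)\phi$ with $\phi_0=g_0$. Let $\phi_s^\perp$ be the component of $\phi_s$ orthogonal to $g_s$. The energy identity gives $\|\phi_s\|_2\le1$ and $\int_0^t\|\phi^\perp_s\|_2^2ds\le1/(2N\omega_0)$. Also
$$\partial_s\la g_s,\phi_s\ra_{L^2}=\la\partial_sg_s,\phi_s^\perp\ra_{L^2}.$$
By Step 4 and dominated convergence, $\la g_t,\phi_t\ra_{L^2}\to1$ as $N\to\infty$.

After dilation, this says that for large $N$ the propagator of $\frac12\Delta+Q(\lambda\rho^N)$ over $[0,t]$ has $L^2$ operator norm at least $\frac12e^{N/2}$. Note that $\|\lambda\rho^N\|^2=\lambda N$. Let $h=P_\ep(\lambda\rho^N)\in\cD$. As $\ep\to0$, $Qh\to Q(\lambda\rho^N)$ in $C([0,t];L^d)$, so the propagators converge in norm. For small $\ep$, the propagator of $\frac12\Delta+Qh$ thus has norm at least $\frac14e^{N/2}$, and $\lambda N/2\le\|h\|^2\le\lambda N$.

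By the Riesz--Thorin theorem, the same lower bound holds for its norm on $L^1$ or on $L^\infty$. These two norms are the values of $\sup_yE_ye^{Y(\cdot)}$ at $h$ and at its time reversal. After a translation and possibly a reversal, we obtain $h^N\in\cD$ with
$$\|h^N\|\to\infty,\qquad Ee^{Y(h^N)}\ge\tfrac15e^{\|h^N\|^2/2\lambda}.$$
Let $F_N=\cE(h^N)e^{-\|h^N\|^2/2\lambda}$. Then $\|F_N\|_{p/(p-1)}=1$ and $\|F_N\|_1\to0$. By the equality in (\ref{test}), $E[ZF_N]\ge1/5$. If $Z$ were in $L^p$, we would have, for every $M$,
$$\frac15\le\limsup_NE[ZF_N]\le\|Z1_{\{Z>M\}}\|_p .$$
This is impossible for large $M$. $\Box$

\end{document}
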